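\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{unremark}{Remark}
\numberwithin{equation}{section}

\title[A short proof of Quantum Ergodicity]{A short proof of Quantum Ergodicity in the Benjamini--Schramm limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Quantum Ergodicity theorem of Abert, Bergeron and Le Masson for rank one locally symmetric spaces, with integral operators as observables and shrinking spectral windows. The proof uses no time averaging, no asymptotics of spherical functions and no quantitative ergodic theorem. Its main estimate holds for simple Lie groups of any rank.
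\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Random waves and Benjamini--Schramm convergence}

Berry's model \cite{Berry} compares the eigenfunctions of a chaotic system with Gaussian random waves. Abert, Bergeron and Le Masson \cite{ABL} transposed it to the level aspect, where the eigenvalue stays bounded and the manifold converges to a symmetric space. There the model predicts that the two-point correlations of an eigenfunction are given by a spherical function. Their Quantum Ergodicity theorem confirms this prediction on average, in rank one. The purpose of this paper is to prove that theorem more simply.

Let $G$ be a connected, non-compact, center-free simple Lie group, $K$ a maximal compact subgroup, and $X=G/K$ the symmetric space, with origin $o$. Let $(\Gamma_n)$ be a sequence of cocompact lattices in $G$, and put
$$M_n=\Gamma_n\backslash X,\qquad Y_n=\Gamma_n\backslash G,\qquad V_n=\vol(M_n).$$
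We write $d\dot x$ for the invariant probability measure on $Y_n$ and $\langle\cdot,\cdot\rangle$ for its scalar product. Functions on $M_n$ are regarded as right $K$-invariant functions on $Y_n$. Three hypotheses are in force throughout.
\begin{itemize}
\item[(UD)] Some neighborhood $U$ of $e$ in $G$ meets every conjugate of every $\Gamma_n$ only in $e$.
\item[(BS)] For each compact $C\subset G$, the set of $x\in Y_n$ such that $x^{-1}\Gamma_nx$ meets $C\setminus\{e\}$ has $d\dot x$-measure tending to $0$.
\item[(EXP)] The first positive Laplace eigenvalue of $M_n$ is at least some $c>0$ independent of $n$.
\end{itemize}
If $M_n$ is a manifold, its injectivity radius at $\Gamma_nxK$ is $\frac12\min_{\gamma\ne e}d(o,x^{-1}\gamma xo)$. So the hypotheses hold for every uniformly discrete expander family that Benjamini--Schramm converges to $X$, which is the setting of \cite{ABL}.

Let $(\phi_j^{(n)})_j$ be any orthonormal basis of $L^2(M_n)$ with $\Delta\phi_j^{(n)}=\lambda_j^{(n)}\phi_j^{(n)}$. We usually omit the superscript. Let $N_n(I)$ be the number of $j$ with $\lambda_j\in I$. Finally, let $d\mu=p(\lambda)\,d\lambda$ be the spectral measure of the Laplacian of $X$ (see \S\ref{s:kernels}).

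\subsection*{Quantum Ergodicity in the level aspect}

Suppose that $X$ has rank one, and let $\varphi_\lambda$ be the spherical function of eigenvalue $\lambda$. A \emph{test kernel of size $R$} on $M_n$ is a Borel function $A:X\times X\to[-R,R]$ that is invariant under the diagonal action of $\Gamma_n$ and vanishes when $d(x,y)>R$. Lifting it to $G\times G$, we set
$$\bA\phi(x)=\int_GA(x,y)\phi(y)\,dy,\qquad
\langle\bA\rangle_\lambda=\int_{Y_n}\int_GA(x,y)\,\varphi_\lambda(x^{-1}y)\,dy\,d\dot x,$$
where the Haar measure of $G$ is the one that projects to the volume of $X$.

\begin{theorem}\label{T:QE}
Suppose that $X$ has rank one. There is a sequence of positive numbers $\eta_n\to0$, depending only on $(\Gamma_n)$, such that the following holds for every sequence of test kernels $A^{(n)}$ on $M_n$ of a common size.
\begin{enumerate}
\item If $I$ is a compact interval with $\mu(I)>0$, then
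$$\frac1{N_n(I)}\sum_{\lambda_j\in I}\left|\langle\bA^{(n)}\phi_j,\phi_j\rangle-\langle\bA^{(n)}\rangle_{\lambda_j}\right|^2\longrightarrow0.$$
\item Let $E$ belong to the spectrum of $X$, and let $I_n$ be intervals containing $E$, with length tending to $0$ and with $\mu(I_n)\ge\eta_n$ for large $n$. Then $N_n(I_n)\sim\mu(I_n)V_n$, and
\begin{equation}\label{e:QE}
\frac1{N_n(I_n)}\sum_{\lambda_j\in I_n}\left|\langle\bA^{(n)}\phi_j,\phi_j\rangle-\langle\bA^{(n)}\rangle_{E}\right|^2\longrightarrow0.
\end{equation}
\end{enumerate}
\end{theorem}

Every neighborhood of $E$ has positive $\mu$-measure. Hence part (2) applies to $I_n=[E-\delta_n,E+\delta_n]$ whenever $\delta_n\to0$ slowly enough. In particular $\delta_n$ can be made to dominate any given null sequence, such as $1/\log V_n$. For $E$ interior to the spectrum, the count becomes $N_n(I_n)\sim2\delta_np(E)V_n$. This is Theorem~5 of \cite{ABL}, with the difference that the windows no longer depend on the kernels. The versions in \cite[\S5]{ABL}, where the windows are fixed or are centered in the spectral parameter, are covered as well.

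We deduce Theorem \ref{T:QE} from a statement in which the rank plays no role.

\begin{theorem}\label{T:main}
Let $X$ have any rank. Fix $u\in G$ and $L>0$, and let $b_n:Y_n\to\R$ be uniformly bounded measurable functions of mean zero. Then
$$\frac1{V_n}\sum_{\lambda_j\le L}\left|\int_{Y_n}b_n(x)\,\phi_j(xu)\,\overline{\phi_j(x)}\,d\dot x\right|^2\longrightarrow0.$$
\end{theorem}

The idea is easiest to see for $u=e$. Cut $[0,L]$ into short intervals $J$. Bound the contribution of $J$ by the sum of the squares of \emph{all} the matrix entries of $b_n$ between eigenfunctions in $J$. After division by $V_n$, this sum is asymptotically $\int_G\psi\,k_J^2$, where $\psi$ is a limit of the autocorrelation functions of the $b_n$, and $k_J$ is the kernel of the spectral projector of $X$ on $J$. The function $k_J^2$ has integral $\mu(J)$ but is nowhere larger than $\mu(J)^2$, so most of its mass lies far from $e$. There $\psi$ is small, by the Howe--Moore theorem. Thus $J$ contributes $o(\mu(J))$, and the whole of $[0,L]$ contributes $o(1)$.

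\subsection*{Earlier work}

Quantum Ergodicity in this regime was first proved for regular graphs by Anantharaman and Le Masson \cite{ALM}. Shorter proofs for graphs are in \cite{Ana,BLL}. Le Masson and Sahlsten \cite{LMS} adapted \cite{BLL} to hyperbolic surfaces, and \cite{ABL} extends their method. It consists of placing the observable between two ball averaging operators and averaging over the radius. One then needs the asymptotic expansion of spherical functions, a lower bound for the time averages of the multipliers, a bound for the volume of the intersection of two balls, and Nevo's quantitative ergodic theorem.

For multiplication operators on surfaces, Hippi \cite{Hippi} uses instead estimates for the wave kernel and exponential mixing of the geodesic flow. In \cite{HLMSU} a polynomial rate of mixing suffices. Anantharaman and Saha \cite{AS} treat differential and finite propagation operators on surfaces, also by means of a propagator. Brumley, Marshall, Matz and Peterson \cite{BMMP} carry the method of \cite{LMS} to higher rank, through new bounds on spherical functions and intersection volumes. The proof below needs none of these estimates, and no rate of mixing. In return it gives no rate of convergence. None is asserted in the theorem of \cite{ABL}, but the propagator method does give explicit bounds on each manifold.

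The closest predecessor of our argument is the work of Bordenave, Letrouit and Sabri \cite{BLS} on Schreier graphs. They already replace propagation by trace computations in narrow windows, and they prove Quantum Ergodicity for observables that are \emph{assumed} to be asymptotically uncorrelated. To reach all bounded observables they assume strong convergence, the rapid decay property and an off-diagonal resolvent bound. What we add is that on a simple Lie group, (EXP) alone gives enough decorrelation for every bounded observable (Lemma \ref{L:limit}), and that only the trivial $L^2$ and $L^\infty$ bounds on kernels are then needed. The link between near-diagonal matrix entries and autocorrelations is much older \cite{FP,Zel}. Taking limits of functions of positive type is a familiar device in the theory of property (T) \cite{BHV}.

\begin{unremark}
Take $u=e$ in Theorem \ref{T:main}, and count spectral parameters with the limit multiplicity theorem \cite[Theorem 1.2]{7s}. This gives \cite[Theorem 1.1]{BMMP} for simple $G$, without exceptional hyperplanes, and including the types $E_6$, $E_8$, $F_4$ and $G_2$ left open there. That theorem also covers products of simple groups, which we do not consider.
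\end{unremark}

Section \ref{S:BS} recalls the pre-trace formula and counts eigenvalues. Section \ref{S:red} reduces Theorem \ref{T:QE} to Theorem \ref{T:main}, which is proved in Section \ref{S:main}. Section \ref{S:problems} raises two questions.

\section{Benjamini--Schramm convergence and the spectral measure}\label{S:BS}

\subsection{Kernels}\label{s:kernels}

Let $\cF$ be the set of functions on $[0,\infty)$ of the form
$$f(\lambda)=\int_\R\chi(t)\cos(t\sqrt\lambda)\,dt,\qquad\chi\in C_c^\infty(\R)\text{ real and even}.$$
These functions decrease rapidly. They form an algebra, since their product corresponds to convolution of the $\chi$'s. We use two classical facts.

First, for $f\in\cF$, the operator $f(\Delta)$ on $L^2(X)$ has a kernel $k_f(x^{-1}y)$, where $k_f$ is a real, smooth, bi-$K$-invariant function on $G$. It has compact support, by finite propagation speed \cite{CGT}. Selberg's pre-trace formula \cite{Sel} reads
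\begin{equation}\label{e:pretrace}
P_n(x,y):=\sum_{\gamma\in\Gamma_n}k_f(x^{-1}\gamma y)=\frac1{V_n}\sum_jf(\lambda_j)\,\phi_j(x)\,\overline{\phi_j(y)},
\end{equation}
and for each $n$ the last series converges absolutely and uniformly.

Second, the spectrum of $\Delta$ on $L^2(X)$ is a half-line $[\lambda_X,\infty)$ with $\lambda_X>0$. It carries a measure $d\mu=p(\lambda)\,d\lambda$ of polynomial growth, with $p$ continuous and positive on $(\lambda_X,\infty)$, such that $k_f(e)=\mu(f):=\int f\,d\mu$ for all $f\in\cF$. This measure is the image of the Plancherel measure \cite[Ch.~IV, \S7]{Hel}.

The operator $f(\Delta)$ is self-adjoint, so $\|k_f\|_2^2=k_{f^2}(e)$. If $f\ge0$ it is a positive operator, so $|k_f|\le k_f(e)$. Therefore
\begin{equation}\label{e:norms}
\|k_f\|_{L^2(G)}^2=\mu(f^2),\qquad\|k_f\|_\infty=\mu(f)\qquad(f\in\cF,\ f\ge0).
\end{equation}

Hypotheses (UD) and (BS) enter only through the following lemma.

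\begin{lem}\label{L:local}
Fix $f\in\cF$. The kernels $P_n$ are bounded uniformly in $n$, and for each $g\in G$,
$$\int_{Y_n}|P_n(x,xg)-k_f(g)|\,d\dot x\longrightarrow0.$$
\end{lem}

\begin{proof}
By (UD), distinct points $z,z'$ of $x^{-1}\Gamma_ny$ satisfy $z^{-1}z'\notin U$. The compact set $\operatorname{supp}k_f$ can hold only a bounded number of points separated in this way, so $P_n$ is uniformly bounded. Moreover $P_n(x,xg)=k_f(g)$ unless $x^{-1}\gamma x\in(\operatorname{supp}k_f)g^{-1}$ for some $\gamma\ne e$. By (BS), the measure of the set of such $x$ tends to $0$.
\end{proof}

\subsection{Counting eigenvalues}

The next two statements are elementary instances of Sauvageot's density principle \cite{Sau} and of the limit multiplicity theorem \cite{7s}. We prove them directly.

\begin{lem}\label{L:approx}
Let $J\subset[0,\infty)$ be a compact interval. There are $f_-,f_+\in\cF$ with $f_-\le\one_J\le f_+$ that are arbitrarily close to $\one_J$ in both $L^1(\mu)$ and $L^2(\mu)$.
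\end{lem}

\begin{proof}
Since $\mu$ has no atoms, it suffices to prove this with a real $h\in C_c([0,\infty))$ in place of $\one_J$. Each function $\cos(t\sqrt\lambda)$ is a locally uniform limit of elements of $\cF$. So $\cF$ separates points and vanishes nowhere, and by Stone--Weierstrass it is dense in $C_0([0,\infty))$. Taking $t=0$ and squaring, we also find $w\ge0$ in $\cF$ that is positive on $\operatorname{supp}h$. Extend $h/w$ by zero outside $\operatorname{supp}h$, and choose $q\in\cF$ with $\|q-h/w\|_\infty\le\varepsilon$. Then
$$qw-\varepsilon w\le h\le qw+\varepsilon w.$$
Both bounds lie in $\cF$, and their difference $2\varepsilon w$ tends to $0$ with $\varepsilon$ in $L^1(\mu)$ and $L^2(\mu)$.
\end{proof}

\begin{prop}\label{P:weyl}
For each $L>0$, we have $N_n(I)/V_n\to\mu(I)$ uniformly over the intervals $I\subset[0,L]$.
\end{prop}

\begin{proof}
For $f\in\cF$, formula \eqref{e:pretrace} and Lemma \ref{L:local} give
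$$\frac1{V_n}\sum_jf(\lambda_j)=\int_{Y_n}P_n(x,x)\,d\dot x\longrightarrow k_f(e)=\mu(f).$$
By Lemma \ref{L:approx}, $N_n([0,t])/V_n\to\mu([0,t])$ for every $t$. These functions of $t$ are monotone and their limit is continuous, so the convergence is uniform on $[0,L]$.
\end{proof}

\section{Two reductions}\label{S:red}

In this section $X$ has rank one, and we deduce Theorem \ref{T:QE} from Theorem \ref{T:main}.

\subsection{Disintegration of the kernel}

This step is a variant of the disintegration in \cite[\S6]{ABL}. In rank one, $\varphi_\lambda$ is the only $K$-invariant function on $X$ with $\Delta\varphi_\lambda=\lambda\varphi_\lambda$ and $\varphi_\lambda(o)=1$, and $\varphi_\lambda(u)$ is jointly continuous in $\lambda$ and $u\in G$ \cite[Ch.~IV]{Hel}. Hence
\begin{equation}\label{e:spherical}
\int_{Y_n}\phi_j(xu)\,\overline{\phi_j(x)}\,d\dot x=\varphi_{\lambda_j}(u),
\end{equation}
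because the left side is bi-$K$-invariant in $u$, is a superposition of translates of $\phi_j$, and equals $1$ at $u=e$.

Let the kernels $A^{(n)}$ have size $R$, and let $B=\{u\in G:d(o,uo)\le R\}$. For $u\in B$ put
$$a_n(u)=\int_{Y_n}A^{(n)}(x,xu)\,d\dot x,\qquad b_{n,u}(x)=A^{(n)}(x,xu)-a_n(u),$$
$$D_j(u)=\int_{Y_n}b_{n,u}(x)\,\phi_j(xu)\,\overline{\phi_j(x)}\,d\dot x.$$
The function $b_{n,u}$ on $Y_n$ has mean zero and is bounded by $2R$. Substituting $y=xu$ in the definitions of $\bA^{(n)}$ and $\langle\bA^{(n)}\rangle_\lambda$, and using \eqref{e:spherical}, we get
$$\langle\bA^{(n)}\phi_j,\phi_j\rangle-\langle\bA^{(n)}\rangle_{\lambda_j}=\int_BD_j(u)\,du.$$
By Cauchy--Schwarz, for every $L>0$,
\begin{equation}\label{e:fixed}
\frac1{V_n}\sum_{\lambda_j\le L}\left|\langle\bA^{(n)}\phi_j,\phi_j\rangle-\langle\bA^{(n)}\rangle_{\lambda_j}\right|^2
\le\vol(B)\int_B\frac1{V_n}\sum_{\lambda_j\le L}|D_j(u)|^2\,du.
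\end{equation}
The integrand tends to $0$ for each $u$, by Theorem \ref{T:main}. It is at most $4R^2N_n([0,L])/V_n$, which is bounded by Proposition \ref{P:weyl}. So both sides of \eqref{e:fixed} tend to $0$ by dominated convergence. As $N_n(I)/V_n\to\mu(I)>0$, part (1) of Theorem \ref{T:QE} follows.

\subsection{Shrinking the window}

For an integer $R\ge1$, let $S_n(R)$ be the supremum of the left side of \eqref{e:fixed}, with $L=R$, over all eigenbases and all test kernels of size $R$ on $M_n$. It is finite. It tends to $0$, because the previous paragraph applies to bases and kernels that come within $1/n$ of the supremum. By Proposition \ref{P:weyl},
$$W_n(R):=\sup_{I\subset[0,R]}\left|N_n(I)/V_n-\mu(I)\right|$$
also tends to $0$, the supremum being over intervals. Define $\eta_n>0$ by
$$\eta_n^2=\frac1n+\sum_{R\ge1}2^{-R}\min\{1,\,S_n(R)+W_n(R)\}.$$
Then $\eta_n\to0$, and $S_n(R)+W_n(R)=o(\eta_n)$ for each $R$.

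Now let $A^{(n)}$ and $I_n$ be as in part (2). Choose an integer $R>E$ such that the kernels have size $R$. For large $n$ we have $I_n\subset[0,R]$ and $\mu(I_n)\ge\eta_n$, so $N_n(I_n)\sim\mu(I_n)V_n$. The left side of \eqref{e:QE} is at most
$$\frac{2V_nS_n(R)}{N_n(I_n)}+2\sup_{\lambda\in I_n}\left(R\int_B|\varphi_\lambda(u)-\varphi_E(u)|\,du\right)^2.$$
The first term is $O(S_n(R)/\eta_n)=o(1)$. The second tends to $0$ because $\varphi_\lambda(u)$ is continuous and $B$ is compact. This proves part (2). \qed

\section{Main estimate}\label{S:main}

We now prove Theorem \ref{T:main}. We may assume that $|b_n|\le1$. Put
$$m_{ij}=\int_{Y_n}b_n(x)\,\phi_j(xu)\,\overline{\phi_i(x)}\,d\dot x,\qquad
\psi_n(g)=\int_{Y_n}b_n(x)\,b_n(xg)\,d\dot x.$$

\subsection{Spectral side}

For a compact interval $J\subset[0,\infty)$ and for $f\in\cF$, set
$$T_n(J)=\frac1{V_n}\sum_{\lambda_j\in J}|m_{jj}|^2,\qquad
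Q_n(f)=\frac1{V_n}\sum_{i,j}f(\lambda_i)f(\lambda_j)\,|m_{ij}|^2.$$
We must show that $T_n([0,L])\to0$. If $f\ge\one_J$, all terms of $Q_n(f)$ are non-negative, and so
\begin{equation}\label{e:positive}
T_n(J)\le Q_n(f).
\end{equation}

\subsection{Geometric side}

\begin{lem}\label{L:trace}
For fixed $f\in\cF$, as $n\to\infty$,
$$Q_n(f)=\int_G\psi_n(g)\,k_f(g)\,k_f(u^{-1}gu)\,dg+o(1).$$
\end{lem}

\begin{proof}
Write $|m_{ij}|^2$ as a double integral, and sum over $i$ and $j$ by \eqref{e:pretrace}. Since $P_n$ is real,
$$Q_n(f)=V_n\int_{Y_n}\int_{Y_n}b_n(x)\,b_n(y)\,P_n(x,y)\,P_n(xu,yu)\,d\dot y\,d\dot x.$$
Here $V_n\,d\dot y$ is the Haar measure. Unfold the sum over $\Gamma_n$ that defines $P_n(x,y)$, and put $y=xg$. This gives
$$Q_n(f)=\int_Gk_f(g)\int_{Y_n}b_n(x)\,b_n(xg)\,P_n(xu,xgu)\,d\dot x\,dg.$$
We have $xgu=(xu)(u^{-1}gu)$, and $x\mapsto xu$ preserves $d\dot x$. By Lemma \ref{L:local}, the inner integral therefore differs from $\psi_n(g)k_f(u^{-1}gu)$ by an error that is uniformly bounded and tends to $0$ for each $g$. Since $k_f$ is integrable, dominated convergence finishes the proof.
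\end{proof}

\subsection{The limit of the autocorrelations}

We quote two textbook results. Unitary representations are strongly continuous, and $F^*(g)=\overline{F(g^{-1})}$.
\begin{itemize}
\item \emph{The GNS construction} \cite[\S3.3]{Fol}. A function $\psi\in L^\infty(G)$ satisfies $\int_G(F^**F)\,\psi\ge0$ for all $F\in L^1(G)$ if and only if $\psi(g)=\langle\pi(g)v,v\rangle$ almost everywhere, for some vector $v$ in a unitary representation $\pi$ of $G$.
\item \emph{The Howe--Moore theorem} \cite{HM}, \cite[Theorem 2.2.20]{Zim}. If a unitary representation of a connected non-compact simple Lie group with finite center has no non-zero invariant vector, then its matrix coefficients tend to $0$ at infinity.
\end{itemize}

\begin{lem}\label{L:limit}
Every subsequence of $(\psi_n)$ has a further subsequence that converges weak* in $L^\infty(G)$ to a continuous function $\psi$, with $|\psi|\le1$, that tends to $0$ at infinity.
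\end{lem}

\begin{proof}
As $|\psi_n|\le1$ and $L^1(G)$ is separable, we can extract a weak* limit $\psi$, and $|\psi|\le1$. We have $\psi_n(g)=\langle\rho_n(g)b_n,b_n\rangle$, where $\rho_n$ is the right regular representation on $L^2(Y_n)$. The positivity condition above passes to weak* limits, so we may take $\psi(g)=\langle\pi(g)v,v\rangle$. It suffices to show that $v$ is orthogonal to the invariant vectors of $\pi$, for then Howe--Moore applies to their orthogonal complement.

Let $h_t$ be the heat kernel of $X$, seen as a bi-$K$-invariant probability density on $G$. It satisfies $h_t^**h_t=h_{2t}$. The operator $\rho_n(h_t)=\int_Gh_t(g)\rho_n(g)\,dg$ averages over $K$ and then applies $e^{-t\Delta}$ on $M_n$. The $K$-average of $b_n$ has mean zero and norm at most $1$, so (EXP) gives $\|\rho_n(h_t)b_n\|\le e^{-ct}$. Along our subsequence,
$$\|\pi(h_t)v\|^2=\int_Gh_{2t}\,\psi=\lim_n\int_Gh_{2t}\,\psi_n=\lim_n\|\rho_n(h_t)b_n\|^2\le e^{-2ct}.$$
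If $w$ is an invariant vector, then $\langle v,w\rangle=\langle\pi(h_t)v,w\rangle$ for all $t>0$. Letting $t\to\infty$ gives $\langle v,w\rangle=0$.
\end{proof}

\subsection{Conclusion of the proof}

Pass to a subsequence along which $T_n([0,L])$ tends to its upper limit, and then to one along which $\psi_n\to\psi$ as in Lemma \ref{L:limit}. Given $\varepsilon>0$, choose a compact set $C\subset G$ outside which $|\psi|\le\varepsilon$.

Let $f\in\cF$ be non-negative. By Lemma \ref{L:trace} and weak* convergence,
$$\lim_nQ_n(f)=\int_G\psi(g)\,k_f(g)\,k_f(u^{-1}gu)\,dg
\le\vol(C)\,\|k_f\|_\infty^2+\varepsilon\,\|k_f\|_2^2.$$
The first term bounds the integral over $C$. The second bounds the integral over $G\setminus C$, by Cauchy--Schwarz and the invariance of Haar measure under conjugation. By \eqref{e:norms}, the right side equals $\vol(C)\mu(f)^2+\varepsilon\mu(f^2)$. Now \eqref{e:positive} and Lemma \ref{L:approx} give, for every compact interval $J\subset[0,\infty)$,
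$$\limsup_nT_n(J)\le\vol(C)\,\mu(J)^2+\varepsilon\,\mu(J).$$

Since $\mu$ has no atoms, $[0,L]$ is a union of $r$ compact intervals of measure $\mu([0,L])/r$, for any integer $r\ge1$. Adding up their contributions,
$$\lim_nT_n([0,L])\le\frac{\vol(C)\,\mu([0,L])^2}{r}+\varepsilon\,\mu([0,L]).$$
Let $r\to\infty$ and then $\varepsilon\to0$. This proves Theorem \ref{T:main}, and with it Theorem \ref{T:QE}. \qed

\section{Some problems}\label{S:problems}

Our argument fixes $f$ before letting $n\to\infty$, so it sees only bounded distances in $M_n$. Very short windows would involve kernels whose support is large compared with the injectivity radius.

\begin{problem}
For a tower of congruence covers of a compact arithmetic hyperbolic manifold, can one take $\eta_n=V_n^{-\alpha}$ in Theorem \ref{T:QE}, for some $\alpha>0$?
\end{problem}

Uniform discreteness was used once, to bound $P_n$ on the thin part in Lemma \ref{L:local}.

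\begin{problem}
For which groups $G$ does Theorem \ref{T:main} hold without (UD)?
\end{problem}

\end{document}
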